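\documentclass[onecolumn,prl]{revtex4}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rhoAB}{\rho_{\A\otimes\B}}
\newcommand{\rhoN}{\rho_{[1,n]}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pure}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ehat}{\hat{\mathbb{E}}}
\newcommand{\FCS}{\textsf{FCS}}
\newcommand{\EoF}{\textsf{EoF}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\pY}{\mathsf{Y}}
\newcommand{\pZ}{\mathsf{Z}}

\begin{document}

\title{Convergence Rates for Entanglement in Pure and Mixed\\ Finitely Correlated Spin States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the entanglement of formation between a spin and the next $n-1$ spins of a finitely correlated state (\FCS) approaches its limit. For pure states we bound the relative error linearly by the distance of the iterated transfer operator from its limit, and we show that this order is attained. This sharpens a theorem of Michalakis and Nachtergaele. We then remove the hypothesis of purity. For every \FCS{} with spin dimension $d$ and memory dimension $b$, the error is at most a universal constant times $\log d\,\min\{1,\sqrt{(\log b)/n}\}$. For $b\ge d\ge 32$ this is optimal in all three parameters. For each fixed \FCS{} the error is $O(1/n)$, as is the conditional mutual information across $n$ sites. Exponential convergence, however, fails without purity: for every $\epsilon>0$ we construct an \FCS{} with exponentially decaying correlations whose error is at least of order $n^{-3-\epsilon}$.
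\end{abstract}

\maketitle

A finitely correlated state \cite{FNW2} is generated, one spin at a time, by a quantum channel acting on a finite-dimensional ``memory''. The pure ones are the matrix product states of valence-bond models. The mixed ones include the same states after on-site noise, as well as all stationary finite hidden Markov processes. A basic question is how long an interval must be in order to hold nearly all the entanglement between a spin and the half-chain next to it.

For pure states, Benatti, Hiesmayr and Narnhofer \cite{BHN} asked whether a spin that is entangled with the memory must be entangled with a finite interval. Michalakis and Nachtergaele \cite{MN} proved this by showing that the entanglement of formation with an interval converges exponentially fast to that with the memory. Their proof gives an error $O(x\log(1/x))$, where $x$ is the distance of the iterated transfer operator from its limit. They also considered non-adjacent intervals, for which Ferydouni, Jackson and Scalet \cite{FJS} have since proved exact separability beyond a finite distance. For adjacent intervals we know of no later improvement.

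For mixed states the closest work concerns the conditional mutual information. Chen, Kato and Brand\~ao \cite{CKB} proved that it decays exponentially for several classes of generating channels, including the strictly positive ones; see also \cite{HGNW}. Newsom and Levin \cite{NL} and Negari, Zou and Hsieh \cite{NZH} recently found short-range correlated chains in which it decays only algebraically. These examples do not settle the question for entanglement, and these works give no rate that holds for all finitely correlated states.

Here we find the optimal rate for pure states, and the optimal bound that is uniform over all finitely correlated states. We prove a faster rate for each fixed state, with no assumption of purity, ergodicity or strict positivity. The main tool for this is a dimension-free reverse data-processing inequality for the conditional mutual information. Finally, we show that exponential convergence is false for mixed states.

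\section{The setup and main results}

Let $\A$ and $\B$ be the algebras of $d\times d$ and $b\times b$ matrices, describing a spin and the memory. An \FCS{} (a $C^*$-finitely correlated state in the terminology of \cite{FNW2}) is specified by a unital completely positive map $\mathbb{E}:\A\otimes\B\to\B$ and a density matrix $\rho\in\B$ that is invariant under the dual $T$ of the transfer operator $\Ehat=\mathbb{E}(\one\otimes\,\cdot\,)$. Write $\Gamma:\B\to\A\otimes\B$ for the channel dual to $\mathbb{E}$, so that $T=\Tr_\A\circ\,\Gamma$. Applying $\Gamma$ to the memory $n$ times gives a channel $\Gamma_n:\B\to\A^{\otimes n}\otimes\B$. We put
\[
\Lambda_n=\Tr_\B\circ\,\Gamma_n,\qquad \rhoN=\Lambda_n(\rho),\qquad \rhoAB=\Gamma(\rho).
\]

The \emph{pure} \FCS{} are those that can be generated by data of the following kind \cite{FNW2,FNW}: $\Gamma(\sigma)=V^\dagger\sigma V$ with $VV^\dagger=\one$, the matrix $\rho$ is invertible, and $\Ehat^n$ converges to $\Ehat^\infty=\Tr(\rho\,\cdot\,)\one$. As in \cite{MN}, a pure \FCS{} is always given by such data. For a pure \FCS{} we define
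\[
\delta_n=\min\{\delta\ge0:\ \Ehat^n-(1-\delta)\Ehat^\infty\text{ is completely positive}\}\le 1 .
\]
Norms of maps on $\B$ are induced by the operator norm, and logarithms are natural. For $\tau\ge0$ let $S(\tau)=-\Tr\tau\log\tau$ and $\hat S(\tau)=(\Tr\tau)\,S(\tau/\Tr\tau)$, with $\hat S(0)=0$. The conditional mutual information is $I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC)$.

\begin{defn}[Entanglement of Formation, \cite{BDSW}]
The \EoF{} of a state $\sigma$ of two finite-dimensional systems $A$ and $B$ is
\[
E(\sigma)=\min\Bigl\{\sum_i\hat S\bigl(\Tr_B\pure{\psi_i}\bigr):\ \sigma=\sum_i\pure{\psi_i}\Bigr\}.
\]
\end{defn}

The \EoF{} is convex, and it does not increase on average under local operations and measurements \cite{BDSW}. We also use its description in terms of a purifying system.

\begin{lem}[Measurement Form of the \EoF, \cite{HJW,KW}]\label{lem:KW}
If $\omega_{ABR}$ is pure, then
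$E(\omega_{AB})=\min\sum_i\hat S\bigl(\Tr_R[(\one\otimes P_i)\,\omega_{AR}]\bigr)$,
where the minimum is over all finite POVMs $\{P_i\}$ on $R$.
\end{lem}

For $n\ge2$ let $E_n$ be the \EoF{} of $\rhoN$ between site $1$ and the sites $[2,n]$. By monotonicity under local channels, $E_n$ increases to a limit $E_\infty\le E(\rhoAB)\le\log\min\{d,b\}$. Our first result is the sharp form of the main theorem of \cite{MN}.

\begin{thm}\label{thm:pure}
For every pure \FCS{} and every $n\ge2$,
\begin{equation}\label{eq:pure}
0\le E(\rhoAB)-E_n\le\delta_{n-1}\,E(\rhoAB),\qquad
\delta_{n-1}\le b\,\|\rho^{-1}\|\,\|\Ehat^{n-1}-\Ehat^\infty\| .
\end{equation}
Conversely, for every $\lambda\in[\frac12,1)$ there are a pure \FCS{} and a constant $c>0$ such that $\|\Ehat^n-\Ehat^\infty\|=O(\lambda^n)$ and $E(\rhoAB)-E_n\ge c\lambda^n$ for all $n\ge2$.
\end{thm}

In particular $E_\infty=E(\rhoAB)$ for pure states. This equality can fail for mixed states for a trivial reason: if $\Gamma$ discards its input and prepares a maximally entangled pair, the chain is in a product state. In general, the error to be estimated is therefore $E_\infty-E_n$.

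\begin{thm}\label{thm:uniform}
For every \FCS{} and every $n\ge2$,
\begin{equation}\label{eq:uniform}
0\le E_\infty-E_n\le(1+\log d)\,\min\Bigl\{1,\sqrt{\frac{8\log b}{n}}\Bigr\}.
\end{equation}
Conversely, for all $b\ge d\ge32$ and $n\ge2$ there is a pure \FCS, with spin dimension at most $d$ and memory dimension at most $b$, such that
\begin{equation}\label{eq:uniform-lower}
E_\infty-E_n\ge\frac{\log d}{100}\,\min\Bigl\{1,\sqrt{\frac{\log b}{n}}\Bigr\}.
\end{equation}
\end{thm}

The state in (\ref{eq:uniform-lower}) depends on $n$. A fixed state always converges faster, but not always exponentially.

\begin{thm}\label{thm:fixed}
(a) For every \FCS{} there is a constant $c$ such that, for all $n\ge2$,
\[
E_\infty-E_n\le c/n\qquad\text{and}\qquad I(A:C|B)\le c/n .
\]
Here $A,B,C$ are any consecutive intervals with $|B|=n$.

(b) For every $\epsilon>0$ there are an \FCS{} with exponentially decaying correlations and a constant $c>0$ such that $E_\infty-E_n\ge c\,n^{-3-\epsilon}$ for all $n\ge2$.
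\end{thm}

\section{Proofs of the Theorems}

We first prove (\ref{eq:pure}) and (\ref{eq:uniform}). A single family of examples then gives both converses. The two parts of Theorem~\ref{thm:fixed} come last.

\subsection{The bound for pure states}

The function $\hat S$ is concave, homogeneous and non-negative. It is therefore superadditive, and so increasing in the operator order.

Denote the memory by $M$, purify $\rho$ by a system $L$, and apply $V^\dagger$ to the memory $n$ times. The result is a purification of $\rhoN$ by $LM$. Let $\omega_n$ be its restriction to $L$, site $1$ and $M$. Then $\omega_1$ is a purification of $\rhoAB$ by $L$. By the definition of $\delta_{n-1}$,
\[
\omega_n=(\id\otimes T^{n-1})(\omega_1)\ge(1-\delta_{n-1})\,(\Tr_M\omega_1)\otimes\rho .
\]
If $\{P_i\}$ is a POVM on $LM$, then $P_i'=\Tr_M[P_i(\one\otimes\rho)]$ defines a POVM on $L$. Hence
\[
\sum_i\hat S\bigl(\Tr_{LM}[P_i\,\omega_n]\bigr)
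\ge(1-\delta_{n-1})\sum_i\hat S\bigl(\Tr_L[P_i'\Tr_M\omega_1]\bigr)
\ge(1-\delta_{n-1})\,E(\rhoAB),
\]
by Lemma~\ref{lem:KW}. By the same lemma, the minimum of the left side is $E_n$.

To bound $\delta_n$, consider the Choi matrix $J(\Phi)=\sum_{i,j}\ket i\bra j\otimes\Phi(\ket i\bra j)$ of a map $\Phi$ on $\B$. It is a $b\times b$ array of blocks of norm at most $\|\Phi\|$, so $\|J(\Phi)\|\le b\|\Phi\|$. Since $J(\Ehat^\infty)=\rho^{\mathsf T}\otimes\one$,
\[
J\bigl(\Ehat^n-(1-\delta)\Ehat^\infty\bigr)\ge\bigl(\delta\,\|\rho^{-1}\|^{-1}-b\,\|\Ehat^n-\Ehat^\infty\|\bigr)\one .
\]
A map is completely positive exactly when its Choi matrix is positive, so (\ref{eq:pure}) follows.

\subsection{The uniform bound}

Let $F(\sigma,\sigma')=\|\sqrt\sigma\sqrt{\sigma'}\|_1$. The next lemma combines Nielsen's continuity argument \cite{Nielsen} with the gradient estimate of Hayden, Leung and Winter \cite{HLW}.

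\begin{lem}\label{lem:lip}
If the first system has dimension $d$, then
$|E(\sigma)-E(\sigma')|\le2(1+\log d)\sqrt{2-2F(\sigma,\sigma')}$.
\end{lem}

\begin{proof}
Let $\psi$ have ordered Schmidt coefficients $s\in\mathbb{R}^d$, and put $p_i=s_i^2/|s|^2$. Then $\hat S(\Tr_B\pure\psi)$ equals $g(s)=-\sum_is_i^2\log p_i$. The function $g$ is $C^1$, and
\[
|\nabla g|^2=4|s|^2\sum_ip_i\log^2p_i\le4|s|^2(1+\log d)^2,
\]
by Jensen's inequality for $(1+\log x)^2$, which is concave on $x\ge1$. The Schmidt coefficients of two vectors satisfy $|s-s'|\le\|\psi-\psi'\|$. Integrating along the segment from $s$ to $s'$ gives
\[
|g(s)-g(s')|\le(1+\log d)\,(\|\psi\|+\|\psi'\|)\,\|\psi-\psi'\| .
\]
Take an optimal decomposition $\{\psi_i\}$ of $\sigma$, padded with zero vectors. Uhlmann's theorem gives a decomposition $\{\psi_i'\}$ of $\sigma'$ with $\sum_i\|\psi_i-\psi_i'\|^2=2-2F(\sigma,\sigma')$. Summing over $i$ and using Cauchy--Schwarz bounds $E(\sigma')-E(\sigma)$ as claimed. Now exchange the two states.
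\end{proof}

Put $S_n=S(\rhoN)$, $S_0=0$ and $h_n=S_n-S_{n-1}$. By strong subadditivity, $h_n$ decreases to a limit $h$. For consecutive intervals with $|A|=l$, $|B|=n$ and $|BC|=N$,
\begin{equation}\label{eq:cmi}
I(A:C|B)=\sum_{j=1}^l(h_{n+j}-h_{N+j}).
\end{equation}

The theorem of Fawzi and Renner \cite{FR} states that for every state $\omega_{ABC}$ there is a channel $\mathcal R:B\to BC$ with $F(\omega_{ABC},\mathcal R(\omega_{AB}))\ge e^{-I(A:C|B)/2}$. In particular $2-2F\le I(A:C|B)$. (Recovery channels were used to bound the \EoF{} of Gibbs states in \cite{Kuwahara}.) Take $A=\{1\}$, $B=[2,n]$ and $C=[n+1,N]$, so that $I(A:C|B)=h_n-h_N$. The recovered state has \EoF{} at most $E_n$, because $\mathcal R$ does not act on site $1$. Applying Lemma~\ref{lem:lip} and letting $N\to\infty$, we obtain
\begin{equation}\label{eq:recovery}
E_\infty-E_n\le2(1+\log d)\sqrt{h_n-h}.
\end{equation}
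The sites $[n+1,N]$ are produced from the memory by a channel. Their mutual information with $[1,n]$, which is $S_n+S_{N-n}-S_N$, is therefore at most $2\log b$. As $N\to\infty$ this gives
\begin{equation}\label{eq:excess}
n(h_n-h)\le\sum_{j=1}^n(h_j-h)\le2\log b .
\end{equation}
Together with (\ref{eq:recovery}) and $E_\infty\le\log d$, this proves (\ref{eq:uniform}).

\subsection{Optimality of the two bounds}

We use the locking ensemble of DiVincenzo \textit{et al.}~\cite{locking}, in which a message is encoded in one of two unbiased bases. The two bases are equally good measurements, so a weak hint about the choice of basis is useful to first order. Our chain stores such a hint in the correlations between $L$ and $M$, while $L$ alone has none.

Fix a power of two $D\ge2$, an integer $k\ge1$ and $\lambda\in[\frac12,1)$. A \emph{letter} is a pair $w=(s,x)$ with $s=\pm1$ and $x\in\{1,\dots,D\}$. Let $\{e_{(+,x)}\}$ and $\{e_{(-,x)}\}$ be the computational and Hadamard bases of $\mathbb{C}^D$; both are real. In terms of the Pauli matrices, define the unitaries
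\[
U_w=\sqrt\lambda\,\one+i\sqrt{(1-\lambda)/2}\;\bigl(s\pZ+(-1)^x\pX\bigr).
\]
The average of $U_w^\dagger OU_w$ over all letters is $\lambda O+\frac{1-\lambda}2(\pZ O\pZ+\pX O\pX)$. This map multiplies $\pX$ and $\pZ$ by $\lambda$, and $\pY$ by $2\lambda-1\in[0,\lambda)$. Let $\tilde U_w$ act on $k$ qubits by applying $U_w$ to the first one and then shifting the qubits cyclically.

The spin and the memory each consist of three registers:
\[
A_1A_2A_3=\mathbb{C}^{2D}\otimes\mathbb{C}^{2D}\otimes\mathbb{C}^D,\qquad
M_1M_2M_3=\mathbb{C}^D\otimes\mathbb{C}^{2D}\otimes(\mathbb{C}^2)^{\otimes k}.
\]
Their dimensions are $4D^3$ and $2^{k+1}D^2$. Writing $\Omega$ for a standard maximally entangled vector, define the isometry
\[
V^\dagger\,\ket u\ket{w'}\ket\xi=\frac1{\sqrt2}\sum_w\langle e_w|u\rangle\,
\ket{w'}_{A_1}\ket w_{A_2}\ket\Omega_{A_3M_1}\ket w_{M_2}\,(\tilde U_w\ket\xi)_{M_3}.
\]
After one application of $T$, the register $M_1$ is maximally mixed and uncorrelated with $M_2M_3$. Each later step therefore draws an independent uniform letter $w$, overwrites $M_2$ with it, and applies $\tilde U_w$ to $M_3$. Every qubit is rotated once in $k$ steps. It follows that $\rho$ is maximally mixed and $\|\Ehat^n-\Ehat^\infty\|=O(\lambda^{n/k})$, so we have a pure \FCS. We claim that for $n\ge2$,
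\begin{equation}\label{eq:example}
E(\rhoAB)-E_n\ge\frac t2\log D,\qquad
t=\sqrt{2\lambda(1-\lambda)}\;\lambda^m,\qquad m=\Bigl\lfloor\frac{n-1}k\Bigr\rfloor .
\end{equation}

Purify each $M_i$ by a register $L_i$, using $\Omega$. The joint state of $L$ and site $1$ is
\[
\pure\Omega_{L_2A_1}\otimes\frac1{2D}\sum_w\pure{e_w}_{L_1}\otimes\pure w_{A_2}\otimes\frac{\one_{A_3}}D\otimes\frac{\one_{L_3}}{2^k}.
\]
Condition on any outcome of a measurement on $L$. The register $A_3$ stays maximally mixed and independent, and $A_2$ stays classical. The distribution of $A_2$ is $\frac12\bra{e_w}\tau\ket{e_w}$ for some density matrix $\tau$. By the Maassen--Uffink inequality \cite{MU}, the Shannon entropies of $\tau$ in two unbiased bases sum to at least $\log D$. So $A_2$ has entropy at least $\log2+\frac12\log D$, and so does $A_1A_2$. Lemma~\ref{lem:KW} gives
\begin{equation}\label{eq:locked}
E(\rhoAB)\ge\log2+\tfrac32\log D .
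\end{equation}

To bound $E_n$ from above, we exhibit a measurement on $LM$. If the registers $A_2$ of the $n$ sites are read, they give independent uniform letters $w_1=(s,x),w_2,\dots,w_n$. Given these, $L_1$ is in the state $e_{w_1}$ and $L_3M_3$ is in the state $(\one\otimes\tilde U_{w_n}\cdots\tilde U_{w_1})\Omega$. The qubit rotated in the first step has since been rotated $m$ more times. Measure the product of $\pX$ on this qubit and $\pY^{\mathsf T}$ on its partner in $L_3$, and call the outcome $r=\pm1$. Since $U_w\pY U_w^\dagger=U_w^2\pY$, the expectation of $r$ given $w_1$ is
\[
\tfrac12\lambda^m\Tr\bigl(\pX\,U_{w_1}^2\pY\bigr)=s\,t .
\]
Thus $r=s$ with probability $(1+t)/2$. Next measure $L_1$ in the basis $\{e_{(r,x')}\}_{x'}$, which reveals $x$ whenever $r=s$. Finally, measure $L_2$ in the basis of letters, which makes $A_1$ pure. The average entropy of $A_2$ is now at most $\log2+\frac{1-t}2\log D$, and that of $A_3$ is at most $\log D$. By subadditivity and Lemma~\ref{lem:KW},
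\[
E_n\le\log2+\tfrac{3-t}2\log D .
\]
With (\ref{eq:locked}) this proves (\ref{eq:example}).

The choice $D=2$, $k=1$ completes the proof of Theorem~\ref{thm:pure}.

For Theorem~\ref{thm:uniform}, let $D$ be the largest power of two with $4D^3\le d$, and $k$ the largest integer with $2^{k+1}D^2\le b$. Then $d<32D^3\le D^8$. From $b\ge4D^3$ we get $D\le2^{k-1}$, and hence $b<2^{k+2}D^2\le2^{3k}$. It follows that
\[
\log D\ge\tfrac18\log d,\qquad m+2\le5\max\{1,n/\log b\}.
\]
Take $\lambda=(m+1)/(m+2)$, so that $t\ge e^{-1}(m+2)^{-1/2}$. Since $16e\sqrt5<100$, the bound (\ref{eq:example}) gives (\ref{eq:uniform-lower}).

\subsection{The rate for a fixed state}

A measurement on $A$ can only decrease $I(A:C|B)$. The next lemma gives a converse for a family of measurements that determines the state. It involves no Hilbert space dimension.

For $\tau\ge0$ on a system with a tensor factor $C$, let $G(\tau)=S(\tau)-S(\Tr_C\tau)$. This is the conditional entropy of $C$; it is concave and homogeneous of degree one.

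\begin{lem}[Reverse Data Processing]\label{lem:reverse}
Let $\omega$ be a state on $ABC$, and let $\sigma=\omega_{BC}$. Suppose that $\omega=\sum_{i=1}^rY_i\otimes\sigma_i$, where $0\le\sigma_i\le\sigma$ and $-\kappa\,\omega_A\le Y_i\le\kappa\,\omega_A$. Put $I_i=G(\sigma)-G(\sigma_i)-G(\sigma-\sigma_i)$. Then
\[
I(A:C|B)^2\le16\,\kappa^2\,r\sum_{i=1}^rI_i .
\]
\end{lem}

\begin{proof}
Let $\pi=\omega_A\otimes\sigma$ and $H=\kappa^2r\sum_iI_i$. For $x\ge0$ define
\[
\psi(x)=(1+x)\,G(\sigma)-G(\omega+x\pi).
\]
This function is continuous and convex, and $\psi(0)=I(A:C|B)$. It is non-negative by strong subadditivity. We show that $\psi(x)\le H/x$, and then pass to $x=0$.

\emph{Step 1: a variational formula.} We use the formula of Pusz--Woronowicz and Kosaki \cite{PW,Kosaki}. For $t>0$ and $\tau'=(\Tr_C\tau)\otimes\one_C$, let
\[
q_\tau(Z)=\Tr\bigl[\tau(\one-Z)^\dagger(\one-Z)\bigr]+t\Tr\bigl[\tau'ZZ^\dagger\bigr].
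\]
For $\tau\ge0$, let $m_t(\tau)$ be the minimum of $q_\tau$ over all matrices $Z$. Let $(p_i,u_i)$ and $(p_j',v_j)$ be the eigenvalues and eigenvectors of $\tau$ and $\tau'$. Minimizing over each entry $\bra{v_j}Z\ket{u_i}$ separately gives
\[
m_t(\tau)=\sum_{i,j}|\langle v_j|u_i\rangle|^2\,\frac{t\,p_ip_j'}{p_i+tp_j'},
\]
where terms with $p_ip_j'=0$ are omitted. Since $G(\tau)=\Tr\tau(\log\tau'-\log\tau)$, integration gives
\begin{equation}\label{eq:kosaki}
G(\tau)=\int_0^\infty\Bigl(m_t(\tau)-\frac{t\Tr\tau}{1+t}\Bigr)\frac{dt}t .
\end{equation}

\emph{Step 2: the minimizer for $\sigma$ is almost a minimizer for each $\sigma_i$.} Fix $t$ and a minimizer $Z_0$ of $q_\sigma$. Expand
\[
q_\tau(Z_0+Z)=q_\tau(Z_0)+2\ell_\tau(Z)+\|Z\|_\tau^2,
\]
where
\[
\ell_\tau(Z)=\mathrm{Re}\Tr\bigl[t\,\tau'ZZ_0^\dagger-\tau(\one-Z_0)^\dagger Z\bigr],\qquad
\|Z\|_\tau^2=\Tr[\tau Z^\dagger Z]+t\Tr[\tau'ZZ^\dagger].
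\]
All three terms are linear in $\tau$, and $\ell_\sigma=0$. Put
$\Delta_i(t)=m_t(\sigma)-m_t(\sigma_i)-m_t(\sigma-\sigma_i)$.
By (\ref{eq:kosaki}), $\int_0^\infty\Delta_i(t)\,dt/t=I_i$. Use $Z_0+Z$ as a trial matrix for $\sigma_i$, and $Z_0$ for $\sigma-\sigma_i$. Since $\sigma_i\le\sigma$, we obtain
\[
\Delta_i(t)\ge-2\ell_{\sigma_i}(Z)-\|Z\|_{\sigma_i}^2\ge-2\ell_{\sigma_i}(Z)-\|Z\|_\sigma^2 .
\]
This holds for all real multiples of $Z$, so
\begin{equation}\label{eq:residual}
|\ell_{\sigma_i}(Z)|\le\sqrt{\Delta_i(t)}\;\|Z\|_\sigma .
\end{equation}

\emph{Step 3: adding the system $A$.} On $ABC$ we expand in the same way around $\one_A\otimes Z_0$. For $Z$ on $ABC$ and Hermitian $Y$ on $A$, write $Z_Y=\Tr_A[(Y\otimes\one)Z]$. Then
\[
\ell_\pi(Z)=\ell_\sigma(Z_{\omega_A})=0,\qquad \ell_\omega(Z)=\sum_i\ell_{\sigma_i}(Z_{Y_i}).
\]
By hypothesis, $Y_i=\omega_A^{1/2}Y_i'\omega_A^{1/2}$ with $\|Y_i'\|\le\kappa$. For unit vectors $\phi,\chi$ of $BC$, let $O=\bra\chi Z\ket\phi$, an operator on $A$. Cauchy--Schwarz gives
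\[
|\bra\chi Z_{Y_i}\ket\phi|^2=|\Tr Y_iO|^2\le\kappa^2\Tr[\omega_AO^\dagger O]\le\kappa^2\bra\phi(Z^\dagger Z)_{\omega_A}\ket\phi .
\]
Thus $(Z_{Y_i})^\dagger Z_{Y_i}\le\kappa^2(Z^\dagger Z)_{\omega_A}$. The same holds with $Z^\dagger$ in place of $Z$, and therefore $\|Z_{Y_i}\|_\sigma\le\kappa\|Z\|_\pi$. By (\ref{eq:residual}),
\[
|\ell_\omega(Z)|\le\sqrt{H(t)}\,\|Z\|_\pi,\qquad H(t)=\kappa^2r\sum_i\Delta_i(t).
\]
Both $q_\omega$ and $q_\pi$ take the value $m_t(\sigma)$ at $\one\otimes Z_0$. Hence, for $x>0$ and every $Z$,
\[
q_{\omega+x\pi}(\one\otimes Z_0+Z)\ge(1+x)\,m_t(\sigma)-2\sqrt{H(t)}\,\|Z\|_\pi+x\|Z\|_\pi^2
\ge(1+x)\,m_t(\sigma)-\frac{H(t)}x .
\]
Minimizing over $Z$ and using (\ref{eq:kosaki}) gives $\psi(x)\le H/x$.

\emph{Step 4: passing to $x=0$.} We work on the support of $\pi$, which contains that of $\omega$. There $\tau_x=\omega+x\pi$ is invertible for $x>0$. Since $S(\Tr_C\tau_x)$ is concave in $x$,
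\[
\psi''(x)\le-\frac{d^2}{dx^2}S(\tau_x)=\int_0^\infty\Tr\bigl[\pi(\tau_x+u)^{-1}\pi(\tau_x+u)^{-1}\bigr]du\le\frac1x .
\]
In the last step we bounded one factor $\pi$ by $\tau_x/x$. Taylor's formula now gives $\psi(0)\le\psi(x)-x\psi'(x)+x$. By convexity, $-x\psi'(x)\le2\psi(x/2)-2\psi(x)$. Therefore
\[
\psi(0)\le2\psi(x/2)+x\le4H/x+x\qquad\text{for all }x>0 .
\]
The infimum of the right side is $4\sqrt H$.
\end{proof}

We now prove Theorem~\ref{thm:fixed}(a). Let $\mathcal V_l\subset\B$ be the real span of the matrices
\[
X(P)=\Tr_{\A^{\otimes l}}\bigl[(P\otimes\one)\,\Gamma_l(\rho)\bigr],\qquad P\in\A^{\otimes l},\quad 0\le P\le\one .
\]
Since $\rho$ is invariant, $0\le X(P)\le\rho$, and the spaces $\mathcal V_l$ increase with $l$. They are therefore all contained in some $\mathcal V_{l_0}$. Choose a basis $X_i=X(P_i)$, $1\le i\le r$, of $\mathcal V_{l_0}$. Choose Hermitian matrices $X^i\in\B$ with $\Tr X^iX_j=\delta_{ij}$, and let $\kappa=\max_i\|X^i\|$.

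Take consecutive intervals with $|A|=l\ge l_0$, $|B|=n\ge1$ and $|BC|=N$, and let $\omega$ be the state on $ABC$. By the choice of $l_0$,
\[
\Gamma_l(\rho)=\sum_iY_i\otimes X_i,\qquad Y_i=\Tr_\B\bigl[(\one\otimes X^i)\,\Gamma_l(\rho)\bigr],\qquad
-\kappa\,\omega_A\le Y_i\le\kappa\,\omega_A .
\]
Applying $\Lambda_N$ to the memory shows that Lemma~\ref{lem:reverse} applies with $\sigma_i=\Lambda_N(X_i)$. The number $I_i$ is the conditional mutual information, given $B$, between $C$ and the outcome of the measurement $\{P_i,\one-P_i\}$ on the last $l_0$ sites of $A$. By data processing and (\ref{eq:cmi}), $I_i\le l_0(h_{n+1}-h)$. Consequently
\[
I(A:C|B)^2\le c_0\,(h_{n+1}-h),\qquad c_0=16\,\kappa^2r^2l_0 ,
\]
where $c_0$ does not depend on $l$, $n$ or $N$.

Let $a_n=\sum_{j>n}(h_j-h)$, which is finite by (\ref{eq:excess}). By (\ref{eq:cmi}), $a_n$ is the supremum of $I(A:C|B)$ over $l$ and $N$. We have thus shown that
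\[
a_n^2\le c_0\,(a_n-a_{n+1}).
\]
This implies $a_1\le c_0$, and $1/a_{n+1}-1/a_n\ge1/c_0$ as long as $a_{n+1}>0$. Hence $a_n\le c_0/n$, which is the bound on the conditional mutual information. It also gives $h_{2n}-h\le a_n/n\le c_0/n^2$. The bound on $E_\infty-E_n$ now follows from (\ref{eq:recovery}) and the monotonicity of $h_n$.

\subsection{A state with algebraic convergence}

It remains to prove Theorem~\ref{thm:fixed}(b). We start from a free-fermion chain whose occupation spectrum has a quadratic zero. This is the mechanism behind the algebraic conditional mutual information in \cite{NL,NZH}. We need a different consequence of the zero: by observing the sites $[2,m]$ one can lower the conditional probability that site $1$ is occupied to exactly $\frac14+\frac1{4m}$. We then turn this slowly converging number into a threshold for separability.

\begin{lem}\label{lem:fermion}
There is an \FCS{} of qubits, with exponentially decaying correlations and density matrices $\varrho_{[1,m]}$, that has the following properties. For $m\ge2$ and $x\in\{0,1\}$, let $\sigma_m^x=\bra x\varrho_{[1,m]}\ket x$, with the matrix element taken at site $1$, and let $p_m=\frac14+\frac1{4m}$. Then:

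(i) $(1-p_m)\,\sigma_m^1\ge p_m\,\sigma_m^0$.

(ii) There is a projection $\Pi$ on the sites $[2,m]$ such that $\Tr\Pi(\sigma_m^0+\sigma_m^1)\ge\frac3{4m}$ and $\Tr\Pi\sigma_m^1=p_m\Tr\Pi(\sigma_m^0+\sigma_m^1)$.
\end{lem}

\begin{proof}
Take fermionic modes $u_j,v_j$, with each pair $(u_j,v_j)$ independently in the state $\varphi$ given by the vector $2^{-1/2}(u_j^\dagger+v_j^\dagger)\ket{\mathrm{vac}}$. The modes $c_j=(v_{j-1}-u_j)/\sqrt2$ are then in the gauge-invariant quasi-free state whose covariance $Q_{ij}=\langle c_i^\dagger c_j\rangle$ has
\[
Q_{jj}=\tfrac12,\qquad Q_{j,j\pm1}=-\tfrac14,
\]
and no other non-zero entries. Let $\varrho_{[1,m]}$ be the state of $c_1,\dots,c_m$ in the Jordan--Wigner representation.

To see that this is an \FCS, identify $\A\otimes\B$ with the algebra generated by $(c_j,v_j)$, and $\B$ with that generated by $v_{j-1}$. Let $\mathbb{E}$ be the inclusion into the algebra of $(v_{j-1},u_j,v_j)$, followed by $\id\otimes\varphi$. This map is unital and completely positive. It preserves parity, because $\varphi$ vanishes on odd operators. Its iteration therefore respects the Jordan--Wigner strings, and with $\rho=\one/2$ it generates $\varrho$. The transfer operator sends $v^\dagger v$ to $\one/2$, and sends $v$ to $\mathbb{E}((\one-2c_j^\dagger c_j)v_j)=-v/2$. So its eigenvalues are $1,0,-\frac12,-\frac12$, and correlations decay exponentially.

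Now restrict $Q$ to $[1,m]$, where $0<Q<\one$. The vector $(m,m-1,\dots,1)$ is mapped by $Q$ to $(\frac{m+1}4,0,\dots,0)$, so $(Q^{-1})_{11}=1/p_m$. For a matrix $K$, write $\mathcal F(K)=\bigoplus_j\wedge^jK$. This operation is multiplicative, and the entries of $\mathcal F(K)$ are the minors of $K$. We have
\[
\varrho_{[1,m]}=z\,\mathcal F(K),\qquad z=\det(\one-Q),\qquad
K=Q(\one-Q)^{-1}=\begin{pmatrix}\alpha&\eta^{\mathsf T}\\ \eta&K'\end{pmatrix}.
\]
By Schur's determinant formula, $\sigma_m^0=z\mathcal F(K')$ and $\sigma_m^1=z\alpha\,\mathcal F(K'-\eta\eta^{\mathsf T}/\alpha)$. With $\zeta=(\alpha K')^{-1/2}\eta$, it follows that
\[
(\sigma_m^0)^{-1/2}\sigma_m^1(\sigma_m^0)^{-1/2}=\alpha\,\mathcal F(\one-\zeta\zeta^{\mathsf T})
\ge\alpha(1-|\zeta|^2)=\frac1{(K^{-1})_{11}}=\frac{p_m}{1-p_m}.
\]
This proves (i).

For (ii), let $g=(0,m-1,m-2,\dots,1)$, $c_g=\sum_jg_jc_j/|g|$ and $\Pi=c_g^\dagger c_g$. This projection is even, so it acts only on the qubits $[2,m]$. We have $Qg=(\frac{1-m}4,\frac m4,0,\dots,0)$ and $|g|^2=m(m-1)(2m-1)/6$. Wick's theorem gives
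\[
\langle\Pi\rangle=\frac{g^{\mathsf T}Qg}{|g|^2}=\frac3{4m-2},\qquad
\frac{\langle c_1^\dagger c_1\Pi\rangle}{\langle\Pi\rangle}=\frac12-\frac{(Qg)_1^2}{g^{\mathsf T}Qg}=p_m .\qedhere
\]
\end{proof}

Let $W_f$ be the two-qubit Werner state with singlet weight $f\in[0,1]$, which is affine in $f$. It is separable for $f\le\frac12$. For $f\ge\frac12$ its \EoF{} is the binary entropy of $\frac12+\sqrt{f(1-f)}$ \cite{BDSW}. The binary entropy of $p$ is at least $4p(1-p)\log2$, so
\begin{equation}\label{eq:werner}
E(W_f)\ge(2f-1)^2\log2\qquad\text{for }f\ge\tfrac12 .
\end{equation}
Put $f(x,y)=(5-4x+y)/8$. For $0\le\theta\le1$ consider the state
\[
\tau_m^\theta=\sum_{x=0,1}W_{f(x,\theta)}\otimes\sigma_m^x ,
\]
split between the first Werner qubit and everything else. Note that $f(p_m,\theta)=\frac12+\frac18(\theta-\frac1m)$ and $f(1,\theta)\le\frac14$. Moreover,
\[
\tau_m^\theta=W_{f(p_m,\theta)}\otimes\frac{\sigma_m^0}{1-p_m}+W_{f(1,\theta)}\otimes\Bigl(\sigma_m^1-\frac{p_m}{1-p_m}\sigma_m^0\Bigr).
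\]
By (i), this state is separable if $\theta\le1/m$. By (ii), the local outcome $\Pi$ occurs with probability at least $3/(4m)$ and leaves the Werner pair in the state $W_{f(p_m,\theta)}$. Using (\ref{eq:werner}), we conclude that
\begin{equation}\label{eq:threshold}
E(\tau_m^\theta)=0\quad\text{if }\theta\le\frac1m,\qquad\qquad
E(\tau_m^\theta)\ge\frac{3\log2}{64\,m^3}\quad\text{if }\theta=\frac2m .
\end{equation}

We now build a single translation invariant state in which every value $\theta=2^{-k}$ occurs. Let $\beta=2^{-\epsilon}$. \emph{Mark} each site independently with probability $1-\beta$, and let $\xi_j$ be independent fair bits. Set $y_j=1$ if site $j+1$ is marked, and $y_j=\xi_jy_{j+1}$ otherwise. Read from right to left, the marks and the bits $y_j$ form a stationary, irreducible, aperiodic Markov chain with four states. The same is then true from left to right. Erase $y_j$ at the unmarked sites. Given the marks, the remaining bits are independent, and $y_j=1$ with probability $2^{-k}$ if site $j$ is followed by a run of exactly $k$ unmarked sites.

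Take the tensor product of this classical process with the chain of Lemma~\ref{lem:fermion}. Encode each site $j$ isometrically into a left, a central and a right register, each of which records whether $j$ is marked.
\begin{itemize}
\item If $j$ is unmarked, its qubit goes into the central register. The other two registers are blank.
\item If $j$ is marked, the basis vector $\ket{x,y}$ of its qubit and its bit is mapped to $\ket{x,y}$ tensored with a purification of $W_{f(x,y)}$. The two Werner qubits go into the central and the right register. Everything else goes into the left register.
\end{itemize}
Finally, move the left register to site $j-1$ and the right register to site $j+1$.

The resulting state is an \FCS. Indeed, stationary finite Markov chains are \FCS, and the class is closed under tensor products and on-site channels. It is also closed under shifting a register one site to the right, since the register can be kept in the memory for one step. Up to a translation, our rearrangement consists of such shifts. All these operations preserve exponential decay of correlations.

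Fix $n\ge3$, and put $k=\lceil\log_2(n+1)\rceil\le n-1$ and $N=2^{k+1}<4(n+1)$. For $n'\ge n$, the marks of the sites $0,\dots,k+2$ can be read from $\rho_{[1,n']}$ by local projective measurements that leave the state unchanged. By convexity and monotonicity of the \EoF, $E_{n'}$ equals the average of the \EoF{} of the states conditioned on these marks. Each term of this average is non-decreasing in $n'$.

Consider the pattern in which, among the sites $0,\dots,k+2$, exactly $1$ and $k+2$ are marked. Its probability is $(1-\beta)^2\beta^{k+1}=(1-\beta)^2N^{-\epsilon}$. Given this pattern, site $1$ holds one Werner qubit and two blank registers, and the other Werner qubit is at site $2$. The corresponding left register, which holds $x_1$ and $y_1$, is at site $0$ and is traced out. The bit $y_1$ has mean $\theta=2^{-k}$. It is independent of the original qubits and of the classical data of the sites $j\ge2$.

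It follows that the conditional state on $[1,n]$ can be prepared from $\tau_{n+1}^\theta$ by local operations. Since $\theta\le1/(n+1)$, it is separable by (\ref{eq:threshold}). On the other hand, the sites $[2,N+1]$ hold the original qubit $2$ and all three registers of each of $3,\dots,N$. So $\tau_N^\theta$ can be obtained locally from the conditional state on $[1,N+1]$. Since $\theta=2/N$, the bound (\ref{eq:threshold}) gives
\[
E_\infty-E_n\ge E_{N+1}-E_n\ge(1-\beta)^2\,\frac{3\log2}{64}\,N^{-3-\epsilon}.
\]
The case $n=2$ follows from $E_2\le E_3$. This completes the proof of Theorem~\ref{thm:fixed}.

\section{Discussion}

Because (\ref{eq:pure}) bounds the relative error, it answers the question of \cite{BHN} at a length that does not depend on the amount of entanglement. We have $\delta_n<1$ as soon as the products of $n$ Kraus operators of $\Ehat$ span $\B$, since $J(\Ehat^n)$ is then invertible. By the quantum Wielandt inequality \cite{SPWC}, this holds for all $n\ge b^4$. So a spin of a pure \FCS{} is entangled with the memory if and only if it is entangled with the next $b^4$ spins. The proof of (\ref{eq:pure}) is unchanged if site $1$ is replaced by any interval ending at site $1$.

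For a pure \FCS{} the one-site density matrix has rank at most $b^2$, so $d$ may be replaced by $\min\{d,b^2\}$ in (\ref{eq:uniform}). We may also apply (\ref{eq:uniform-lower}) with $\min\{d,b\}$ in place of $d$. For all $d,b\ge32$ and $n\ge2$, the largest error among pure \FCS{} with dimensions at most $d$ and $b$ is therefore, up to universal constants,
\[
\log\min\{d,b\}\cdot\min\bigl\{1,\sqrt{(\log b)/n}\bigr\}.
\]

For mixed states, (\ref{eq:recovery}) gives exponential convergence whenever the conditional mutual information decays exponentially, as it does for strictly positive generating channels \cite{CKB}. Theorem~\ref{thm:fixed}(b) shows that exponential decay of correlations is not enough.

We have not determined the best exponent for a fixed mixed state. If $\gamma$ is the supremum of the exponents $\gamma'$ such that $E_\infty-E_n=O(n^{-\gamma'})$ for every \FCS, then Theorem~\ref{thm:fixed} gives $1\le\gamma\le3$. For the conditional mutual information, our general bound $O(n^{-1})$ should be compared with the decay of order $n^{-2}$ found in \cite{NL}. A general bound of order $n^{-2}$ would give $\gamma\ge3/2$ through (\ref{eq:recovery}).

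\end{document}
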